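\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\numberwithin{equation}{section}
\title[Macroscopic $L^\infty$ bounds without iteration]{Macroscopic $L^\infty$ bounds for the Landau--Coulomb equation\\ without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

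\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Xu \cite{Xu}: at positive times, smooth and rapidly decaying solutions of the homogeneous Landau--Coulomb equation are bounded in terms of their mass, momentum, energy, and entropy. The proof has two steps. First, the dissipation of a weighted Fisher information controls $\sup_v\la{v}^{-2}f$ in $L^{4/3}$ of time, by Agmon's inequality. Second, this control lets us subtract a large Gaussian from $f$ and still have a subsolution. The entropy of that subsolution above a rising level starts small and satisfies a sublinear differential inequality, so it vanishes in finite time. No Moser or De Giorgi iteration is used, and the solution is never approximated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation and main results}

The homogeneous Landau--Coulomb equation for a velocity density $f=f(t,v)\ge0$ on $[0,T]\times\R^3$ is
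\begin{equation}\label{eq:landau}
 \partial_tf=\diver\bigl(A\nabla f-f\nabla a\bigr)=A:D^2f+f^2,
\end{equation}
with coefficients
\[
 A=K*f,\qquad K(z)=\frac{|z|^2I_3-z\otimes z}{8\pi|z|^3},\qquad
 a=\tr A=\frac1{4\pi|\cdot|}*f.
\]
The two forms agree because $\diver A=\nabla a$ and $\diver\diver K=-\delta_0$. As in \cite{Xu}, all solutions are smooth and rapidly decaying: $\la{v}^N\partial_v^\alpha f$ is bounded on $[0,T]\times\R^3$ for all $N$ and $\alpha$, where $\la v=(1+|v|^2)^{1/2}$. Such solutions conserve mass, momentum, and energy, and their entropy does not increase. We use the normalization
\begin{equation}\label{eq:normalization}
 \int f\dd v=1,\quad\int vf\dd v=0,\quad\int|v|^2f\dd v=3,\quad
 \int f(0,v)\log f(0,v)\dd v\le H.
\end{equation}
Integrals without a domain are over the whole space. The positive constants $c,C$ are universal, while $c_H,C_H$ may also depend on $H$. The symbol $\sim$ denotes comparability up to universal factors.

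Our aim is a simple proof of the following result.

\begin{theorem}[{Xu \cite[Theorem 1.1]{Xu}}]\label{thm:main}
Given $H\in\R$ and $\tau>0$, there is a constant $C(H,\tau)$ with the following property. If $T>\tau$ and $f$ is a smooth, rapidly decaying solution of \eqref{eq:landau}--\eqref{eq:normalization} on $[0,T]$, then
\[
 \sup_{\tau\le t\le T}\|f(t)\|_{L^\infty(\R^3)}\le C(H,\tau).
\]
\end{theorem}

We do not try to optimize the dependence on $\tau$. The two halves of the proof are linked by the single quantity
\[
 V(t)=1+\sup_{v\in\R^3}\la{v}^{-2}f(t,v),
\]
which is continuous in $t$ since $\partial_tf$ is bounded. The first half is an a priori estimate for $V$.

\begin{proposition}\label{prop:V}
If $0<t<T\le1$, then $\displaystyle\int_t^TV^{4/3}\le C_H/t$.
\end{proposition}

The second half is a boundedness criterion in terms of $V$.

\begin{proposition}\label{prop:criterion}
If $0<\delta<T$ and $\displaystyle\int_{T-\delta}^TV\le\frac16$, then $\|f(T)\|_{L^\infty(\R^3)}\le C(H,\delta)$.
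\end{proposition}

\subsection{Background and related works}

Guillen and Silvestre \cite{GS} excluded blowup for \eqref{eq:landau} by showing that the Fisher information decreases. Their argument lifts the equation to $\R^6$ and ends with an inequality for even functions on the sphere, whose constant was improved by Ji \cite{JiSphere}. Ji \cite{JiDissipation} also extracted a logarithmic Hessian from the Fisher dissipation, and obtained regularization under a fifth moment bound. The question whether mass, energy, and entropy suffice was asked in \cite{GGL} and settled in \cite{Xu}.

The proof in \cite{Xu} is the only earlier one we know. It generates the Fisher information with weight $\la v^{-1}$ through a commutator analysis, and justifies the computation with the existence, conditional regularity, and uniqueness theorems of \cite{GS,Silvestre,Fournier}. It then runs a Moser iteration on balls. Outside a ball it runs a De Giorgi iteration, based on a weighted entropy identity and on three successive versions of a mixed Nash inequality.

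We keep three ideas from \cite{Xu}. The first is that a weight of order $\la v^{-1}$ makes the Fisher estimate close with two moments. The second is to compare that weight with one that is constant on collision spheres. The third is that, on radially aligned cells, transverse diffusion and self-collisions together make up for the weak radial diffusion.

Several other tools are also borrowed. The cancellation of the quadratic term in the truncated entropy is due to Golse, Gualdani, Imbert, and Vasseur \cite{GGIV}, and we derive it by a symmetrization in the style of Gressman, Krieger, and Strain \cite{GKS}. Retaining the diffusion of a regularized kernel follows \cite{GIJV,JiEntropy,JiDissipation}. The anisotropic lower bound for this diffusion is found in \cite{Silvestre,JiEntropy}, and \cite{JiEntropy} uses it to improve the weight in a Sobolev embedding, as we do one derivative higher. Gaussian barriers, time-dependent truncation levels, and extinction from a sublinear differential inequality are classical in parabolic theory.

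\subsection{Main difficulties and proof strategy}\leavevmode

\medskip
\noindent\textbf{Difficulties:}
\begin{enumerate}
\item \emph{A critical error from the weight.} Weighting the Fisher information creates an error with kernel $|v-w|^{-2}$. Estimated isotropically, this error has exactly the size of the dissipation.
\item \emph{Localization to the tail.} The truncated entropy is small only at large velocities. Spatial cutoffs produce nonlocal commutators, and they call for an iteration over nested domains and a separate argument for bounded velocities.
\end{enumerate}

\medskip
\noindent\textbf{Strategies and simplifications:}
\begin{enumerate}
\item \emph{A pointwise bound from the dissipation.} We keep the anisotropy of the Hessian dissipation and apply Agmon's inequality to $\sqrt f$. The resulting pointwise bound controls $V$. It also makes the $|v-w|^{-2}$ error small for the weight $(\rho^2+|v|^2)^{-1/2}$ with $\rho$ large, so the crudest estimate of that error is enough. We compare the weight with its minimum on each collision sphere. This works for compactly supported weights, and the justification reduces to monotone convergence.
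\item \emph{Subtraction in place of cutoffs.} If $(\partial_t-A:D^2)\Gamma\ge2f\Gamma$, then $h=f-\Gamma$ satisfies $(\partial_t-A:D^2)h\le h^2$. The bound on $V$ provides a Gaussian $\Gamma$ of this kind with arbitrarily large amplitude, which removes the bulk of $f$ and leaves no error term. We measure the unweighted entropy $E$ of $h$ above a level that rises with time. The rise contributes an $L^1$ term to the dissipation, and an elementary Nash inequality then gives $E'\le-c(H,\delta)E^{50/51}$ at most times. Once $E$ vanishes, $f\le\Gamma+2$ on all of $\R^3$.
\end{enumerate}

Sections~\ref{sec:lifted} and \ref{sec:coercivity} prove Proposition~\ref{prop:V}. Section~\ref{sec:nash} contains the Nash inequality, and Section~\ref{sec:extinction} proves Proposition~\ref{prop:criterion} and Theorem~\ref{thm:main}. Apart from the conservation laws and the decrease of entropy, no result on the Landau equation is assumed.

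\section{The lifted Fisher inequality}\label{sec:lifted}

The matrix $A$ is continuous and positive definite, so $f>0$ for $t>0$ by the strong maximum principle. For $t>0$ and a weight $\eta\ge0$, put
\[
 s=\nabla\log f,\qquad I_\eta=\int\eta f|s|^2\dd v.
\]
Taylor's formula and $f\ge0$ give $f|s|^2(v)\le C\bigl(f(v)+\sup_{B_1(v)}|D^2f|\bigr)$. Hence $\int f|s|^2$ is bounded on $(0,T]$. We use this fact only qualitatively.

We will twice need a classical identity for positive functions of one variable:
\begin{equation}\label{eq:1d}
 \varphi^2\bigl((\log\varphi)''\bigr)^2
 =(\varphi'')^2+\frac{(\varphi')^4}{3\varphi^2}-\frac23\left(\frac{(\varphi')^3}{\varphi}\right)'.
\end{equation}

Following \cite{GS}, let $F(v,w)=f(v)f(w)$, $z=v-w$, and $r=|z|$. For $e\in S^2$ define
\[
 X_e=r^{-3/2}(e\times z)\cdot(\nabla_v-\nabla_w),\qquad
 x_e=X_e\log F=r^{-3/2}(e\times z)\cdot\bigl(s(v)-s(w)\bigr),
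\]
and write $X_k,x_k$ when $e$ is the $k$-th basis vector. A \emph{collision sphere} $\Sigma\subset\R^6$ is a set on which $v+w$ and $r>0$ are fixed. Let $O_\phi$ be the rotation about $e$ through the angle $\phi$. The flow $\Phi_\theta$ of $X_e$ fixes $v+w$ and sends $z$ to $O_\phi z$, with $\phi=2\theta r^{-3/2}$. It preserves each $\Sigma$ together with its surface measure.

The next lemma is a weaker form of the spherical inequality of \cite{GS,JiSphere}. In this form it follows from the case of the circle by averaging.

\begin{lemma}\label{lem:sphere}
On every collision sphere,
\[
 \sum_k\int_\Sigma F|\nabla_{v,w}x_k|^2\ge\frac8{r^2}\sum_k\int_\Sigma Fx_k^2.
\]
\end{lemma}

\begin{proof}
Parametrize the great circle $\Sigma\cap\{z\perp e\}$ by its angle $\phi$, so that $X_e=2r^{-3/2}\partial_\phi$. The function $\varphi=\sqrt F$ is $\pi$-periodic there, because $F$ is symmetric in $v$ and $w$. By \eqref{eq:1d} and Fourier series,
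\[
 \oint\varphi^2\bigl((\log\varphi)''\bigr)^2\ge\oint(\varphi'')^2\ge4\oint(\varphi')^2,
 \qquad\text{that is,}\qquad
 \oint F(X_ex_e)^2\ge\frac{16}{r^3}\oint Fx_e^2.
\]
Since $(X_ex_e)^2\le2r^{-1}|\nabla_{v,w}x_e|^2$, we get $\oint F|\nabla_{v,w}x_e|^2\ge8r^{-2}\oint Fx_e^2$.

Now average over $e\in S^2$. By rotation invariance, this amounts to choosing a point of $\Sigma$ uniformly and then choosing $e\perp z$ uniformly. For fixed $z$, the mean of $e\otimes e$ is $\frac12(I_3-z\otimes z/r^2)$. Moreover, $x_e$ is linear in $e$ and vanishes when $e\parallel z$. So the mean of $x_e^2$ equals $\frac12\sum_kx_k^2$, and the mean of $|\nabla_{v,w}x_e|^2$ is at most $\frac12\sum_k|\nabla_{v,w}x_k|^2$.
\end{proof}

\begin{lemma}\label{lem:fisher}
Let $0\le\eta\in C_c^\infty(\R^3)$, and let $W_\eta(v,w)$ be the supremum of $r^{-2}|\nabla\eta|+r^{-1}|D^2\eta|$ over the ball with diameter $[v,w]$. For $t>0$,
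\begin{equation}\label{eq:fisher}
 16\pi\frac{\dd}{\dd t}I_\eta+\frac74\sum_k\iint\eta(v)F|\nabla_vx_k|^2\dd v\dd w
 \le C\iint W_\eta F|s(v)|^2\dd v\dd w.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For functions $G$ on $\R^6$, write $|\nabla G|_\eta^2=\eta(v)|\nabla_vG|^2+\eta(w)|\nabla_wG|^2$. The linearization at $F$ of the density $\cE(G)=|\nabla G|_\eta^2/G$ is
\[
 \cE'(F)G=\eta(v)\bigl(2s(v)\cdot\nabla_vG-|s(v)|^2G\bigr)
         +\eta(w)\bigl(2s(w)\cdot\nabla_wG-|s(w)|^2G\bigr).
\]
The fields $X_k$ are divergence-free, so
\[
 \sum_kX_k^2F=8\pi(\nabla_v-\nabla_w)\cdot\bigl(K(z)(\nabla_v-\nabla_w)F\bigr).
\]
Since $(\nabla_v-\nabla_w)F$ vanishes at $r=0$, the flux on the right has derivatives of order $j$ of size $O(r^{-j})$ near the diagonal, and it belongs to $W^{2,1}(\R^6)$. Hence $\sum_kX_k^2F\in W^{1,1}(\R^6)$, and both of its marginals equal $8\pi\partial_tf$. As $s$ is bounded on the support of $\eta$, we obtain
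\begin{equation}\label{eq:lift}
 16\pi\frac{\dd}{\dd t}I_\eta=\iint\cE'(F)\sum_kX_k^2F\dd v\dd w,
\end{equation}
and the integral converges absolutely. We estimate it on one collision sphere $\Sigma$ at a time.

\medskip\noindent
\emph{Step 2.} Fix $k$, and let $F_\theta=F\circ\Phi_\theta$, where $\Phi_\theta$ is the flow of $X_k$. The second variation of $\cE$ at $F$ in a direction $G$ is $2F|\nabla(G/F)|_\eta^2$. Therefore
\begin{equation}\label{eq:second-variation}
 \partial_\theta^2\cE(F_\theta)\big|_{\theta=0}=\cE'(F)X_k^2F+2F|\nabla x_k|_\eta^2.
\end{equation}
We compute the integral of the left side by a change of variables. Put $p=s(v)+s(w)$, $q=s(v)-s(w)$, and $(v_\theta,w_\theta)=\Phi_{-\theta}(v,w)$. The angle $\phi=2\theta r^{-3/2}$ has $\partial_r\phi=-3\theta r^{-5/2}$. The chain rule thus gives, at the point $(v_\theta,w_\theta)$,
\[
 (\nabla_v+\nabla_w)\log F_\theta=p,\qquad
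 (\nabla_v-\nabla_w)\log F_\theta=q_\theta:=O_{-\phi}\Bigl(q-3\theta x_k\frac z{r^2}\Bigr),
\]
where $p,q,x_k,z$ are evaluated at $(v,w)$. Since $\Phi_\theta$ preserves the measure of $\Sigma$,
\begin{equation}\label{eq:Theta}
 \int_\Sigma\cE(F_\theta)=\int_\Sigma F\,\Theta(\theta),\qquad
 \Theta(\theta)=\tfrac14\eta(v_\theta)|p+q_\theta|^2+\tfrac14\eta(w_\theta)|p-q_\theta|^2.
\end{equation}

\medskip\noindent
\emph{Step 3.} Let $m$ be the minimum of $\eta(v)$ on $\Sigma$, which is also the minimum of $\eta(w)$. Split $\eta=m+(\eta-m)$ in \eqref{eq:Theta}. The constant part contributes $\frac m2(|p|^2+|q_\theta|^2)$ to $\Theta$, with second derivative $9mx_k^2/r^2$. For the other part, use $|x_k|\le r^{-1/2}|q|$, $|\partial_\theta v_\theta|\le r^{-1/2}$, and $|\partial_\theta^2v_\theta|\le2r^{-2}$. At $\theta=0$ and for $j=0,1,2$, they give
\[
 |\partial_\theta^jq_\theta|\le Cr^{-3j/2}|q|,\qquad
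 \bigl|\partial_\theta^j(\eta(v_\theta)-m)\bigr|\le Cr^{3-3j/2}W_\eta,
\]
and the same bound holds with $w_\theta$. By the product rule,
\[
 \Theta''(0)\le9m\frac{x_k^2}{r^2}+CW_\eta\bigl(|s(v)|^2+|s(w)|^2\bigr).
\]
Insert this into \eqref{eq:second-variation}--\eqref{eq:Theta} and sum over $k$. Lemma~\ref{lem:sphere} and the inequality $m|\nabla_{v,w}x_k|^2\le|\nabla x_k|_\eta^2$ yield
\[
 \int_\Sigma\cE'(F)\sum_kX_k^2F+\Bigl(2-\frac98\Bigr)\sum_k\int_\Sigma F|\nabla x_k|_\eta^2
 \le C\int_\Sigma W_\eta F\bigl(|s(v)|^2+|s(w)|^2\bigr).
\]
Integrating over all spheres, and using \eqref{eq:lift} and the symmetry in $v$ and $w$, proves \eqref{eq:fisher}.
\end{proof}

\section{Coercivity, a pointwise bound, and proof of Proposition~\ref{prop:V}}\label{sec:coercivity}

\subsection{The regularized diffusion matrix}

For $\ell>0$, define symmetric matrices $K_\ell$, $A_\ell$, and $\cG$ by
\[
 \xi^\top K_\ell(z)\xi=\frac{|z\times\xi|^2}{8\pi(\ell^2+|z|^2)^{3/2}},\qquad
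 A_\ell=K_\ell*f,\qquad
 \xi^\top\cG(v)\xi=\frac{|\xi|^2+|v\times\xi|^2}{\la v^3}.
\]
The kernel $K_\ell$ is smooth and decreases with $\ell$. It satisfies $0\le K_\ell\le K$ and $|D^2K_\ell|\le C\ell^{-3}$. The matrix $\cG(v)$ has eigenvalue $\la v^{-3}$ along $v$ and $\la v^{-1}$ on $v^\perp$. By the triangle inequality,
\begin{equation}\label{eq:freeze}
 \cG(v)\sim\cG(v')\qquad\text{when }|v-v'|\le1.
\end{equation}
We include a proof of the known lower bound \cite{Silvestre,JiEntropy}.

\begin{lemma}\label{lem:elliptic}
For $0<\ell\le1$, we have $A_\ell\ge c_H\cG$.
\end{lemma}

\begin{proof}
The entropy and energy bounds give $\int f\log_+f\le C_H$. Hence $\int_Uf\le M|U|+C_H/\log M$ for every measurable set $U$ and every $M>1$. Also $\int_{B_2}f\ge1/4$. If $P$ is an affine function with $P(0)^2+|\nabla P|^2=1$, then $B_2\cap\{|P|\le\varepsilon\}$ has measure at most $C\varepsilon$. For a small $\varepsilon=\varepsilon(H)$, this set carries mass at most $1/8$. By homogeneity, every affine $P$ satisfies
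\[
 \int_{B_2}fP^2\dd w\ge c_H\bigl(P(0)^2+|\nabla P|^2\bigr).
\]
Apply this to the three components of $w\mapsto(v-w)\times\xi$, and use $\ell^2+|v-w|^2\le C\la v^2$ on $B_2$.
\end{proof}

\subsection{Two consequences of the Hessian dissipation}

Let $\omega(v)=(\rho^2+|v|^2)^{-1/2}$. The parameter $\rho\ge1$ will be fixed at the end of the section, and until then no constant depends on it. Since $1/\omega$ is $1$-Lipschitz,
\begin{equation}\label{eq:omega}
 \rho^{-1}\la v^{-1}\le\omega(v)\le\min\bigl(\rho^{-1},\la v^{-1}\bigr),\qquad
 \omega(v)\le(1+r)\,\omega(w).
\end{equation}
Also, $\omega(w)\sim\omega(v)$ and $\la w\sim\la v$ when $r\le\la v/2$. Take a radially nonincreasing $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and set $\eta_N=\omega\chi(\cdot/N)$ for $N\ge\rho$. Then
\begin{equation}\label{eq:etaN}
 \eta_N\uparrow\omega,\qquad|\nabla\eta_N|\le C\omega^2,\qquad|D^2\eta_N|\le C\omega^3.
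\end{equation}
Define
\[
 J_\eta=\sum_{i=1}^3\int\eta f\,(\partial_is)^\top\cG\,\partial_is\dd v,\qquad
 I=I_\omega,\qquad J=1+J_\omega\in[1,\infty].
\]

\begin{lemma}\label{lem:agmon}
At every positive time and for every $v\in\R^3$,
\[
 I\le CJ^{1/2},\qquad f(v)\le C\left(\frac{\la vJ}{\omega(v)}\right)^{3/4}.
\]
\end{lemma}

\begin{proof}
The first bound is the interpolation of \cite{JiDissipation,Xu}. Integrate by parts and use $\cG\ge\la v^{-3}I_3$:
\[
 I_{\eta_N}=-\int\eta_Nf\diver s+\int f\Delta\eta_N
 \le\Bigl(3J_\omega\int\omega\la v^3f\Bigr)^{1/2}+C\le CJ^{1/2}.
\]
Now let $N\to\infty$.

For the second bound we use Agmon's inequality in the form
\begin{equation}\label{eq:agmon}
 \|\varphi\|_\infty^8\le C\|\varphi\|_2^2\prod_{i=1}^3\|\partial_i^2\varphi\|_2^2,\qquad\varphi\in H^2(\R^3).
\end{equation}
It follows from $\|\varphi\|_\infty\le C(\|\varphi\|_2+\sum_i\|\partial_i^2\varphi\|_2)$ by dilating the three coordinates so that the four norms on the right become equal.

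Fix $v_0$ and put $R=\la{v_0}$. Choose the axes so that $\cG(v_0)=\diag(R^{-3},R^{-1},R^{-1})$. Let $\varphi=\zeta\sqrt f$ with $\zeta=(1-|v-v_0|^2)_+^2$. Then $\varphi\in H^2(\R^3)$, and $\|\varphi\|_2^2\le CR^{-2}$ by the energy bound. Integrate \eqref{eq:1d} along the chords of $B_1(v_0)$ parallel to the $i$-th axis. There are no boundary terms, because $\varphi$ vanishes to second order at the endpoints. Since $\zeta|D^2\log\zeta|\le C$ in the ball, \eqref{eq:freeze} and \eqref{eq:omega} give
\[
 \|\partial_i^2\varphi\|_2^2\le\int_{B_1(v_0)}\varphi^2(\partial_i^2\log\varphi)^2
 \le C\int_{B_1(v_0)}f\bigl((\partial_is_i)^2+1\bigr)
 \le\frac{CJ}{\omega(v_0)\,\cG_{ii}(v_0)}.
\]
Thus \eqref{eq:agmon} yields $f(v_0)^4\le CR^{-2}R^5(J/\omega(v_0))^3$, which is the claim.
\end{proof}

\subsection{Closing the estimate}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
We apply Lemma~\ref{lem:fisher} with $\eta=\eta_N$.

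\medskip\noindent
\emph{Step 1.} We first bound the dissipation from below. Differentiating $x_k$ gives
\[
 r^{3/2}\partial_{v_i}x_k=(e_k\times z)\cdot\partial_is(v)+O\bigl(|s(v)|+|s(w)|\bigr),
\]
where $e_k$ is the $k$-th basis vector. Since $r^3\le\la z^3$, it follows that
\[
 \sum_k|\nabla_vx_k|^2\ge\la z^{-3}\Bigl(\frac12\sum_i|z\times\partial_is(v)|^2-C|s(v)|^2-C|s(w)|^2\Bigr).
\]
Multiply by $\eta(v)F$ and integrate. In the first term, integration in $w$ produces $4\pi A_1\ge c_H\cG$. In the other two, $\eta(v)\la z^{-3}\le C\min(\omega(v),\omega(w))$ by \eqref{eq:omega}. Hence
\[
 \sum_k\iint\eta(v)F|\nabla_vx_k|^2\dd v\dd w\ge c_HJ_\eta-CI.
\]

\medskip\noindent
\emph{Step 2.} We next bound the right side of \eqref{eq:fisher}, using \eqref{eq:omega} and \eqref{eq:etaN}. If $r>\la v/2$, then $W_\eta\le C\rho^{-2}r^{-1}\le C\omega(v)$. If $r\le\la v/2$, then $W_\eta\le C\omega(v)^2r^{-2}$. Consequently,
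\[
 \frac{\dd}{\dd t}I_\eta+c_HJ_\eta\le C(1+\beta)I,\qquad
 \beta(t)=\sup_v\,\omega(v)\int_{\{r\le\la v/2\}}\frac{f(w)}{r^2}\dd w.
\]
For the given solution, $\beta$ and $I$ are bounded functions of time. We integrate over $[t,T]$ and let $N\to\infty$. By monotone convergence,
\begin{equation}\label{eq:integrated}
 c_H\int_t^T(J-1)\le I(t)+C\int_t^T(1+\beta)I<\infty.
\end{equation}

\medskip\noindent
\emph{Step 3.} Splitting the integral at the optimal radius shows that $\||\cdot|^{-2}*g\|_\infty\le C\|g\|_1^{1/3}\|g\|_\infty^{2/3}$. Take for $g$ the restriction of $f$ to $B_{\la v/2}(v)$, whose mass is at most $C\la v^{-2}$. By Lemma~\ref{lem:agmon},
\[
 \beta\le C\sup_v\,\omega(v)\la v^{-2/3}\left(\frac{\la vJ}{\omega(v)}\right)^{1/2}\le C\rho^{-1/2}J^{1/2}.
\]
Since $I\le CJ^{1/2}$, this gives $(1+\beta)I\le C\rho^{-1/2}J+C\rho^{1/2}$. Fix $\rho=\rho(H)$ so large that the term in $J$ is absorbed by the left side of \eqref{eq:integrated}. As $T\le1$, we are left with
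\[
 y(t):=\int_t^TJ\le C_H\bigl(1+I(t)\bigr)\le C_HJ(t)^{1/2}.
\]
The function $y$ is positive and locally absolutely continuous on $(0,T)$, and $(1/y)'=J/y^2\ge c_H$ almost everywhere. Hence $y(t)\le C_H/t$. Finally, Lemma~\ref{lem:agmon} gives $f\le C_H\la v^{3/2}J^{3/4}$, so $V^{4/3}\le C_HJ$.
\end{proof}

\section{A Nash inequality for the regularized diffusion}\label{sec:nash}

On a cube, a function either has a large transverse gradient or is spread out in the transverse variables. In the second case its own mass produces diffusion in the remaining direction. The following lemma makes this precise, and takes the place of the mixed Nash inequalities of \cite{Xu}. We write $v=(v_1,v_\perp)\in\R\times\R^2$.

\begin{lemma}\label{lem:cube}
Let $u\ge0$ be Lipschitz on $Q=(0,1)^3$, and put
\[
 D=\iint_{Q\times Q}u(w)^2\,|(v-w)\times\nabla u(v)|^2\dd v\dd w.
\]
Then, with all norms taken on $Q$,
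\[
 \|u\|_2^2\le C\bigl(\|\nabla_\perp u\|_2^2+\|u\|_1D^{1/4}+\|u\|_1^2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\|\nabla_\perp u\|_2\le\frac1{10}\|u\|_2$. Let $\bar u(v_1)$ be the mean of $u$ in $v_\perp$. Poincar\'e's inequality on the unit square gives $\|u-\bar u\|_2\le\frac1{10}\|u\|_2$, so $\|\bar u\|_2\ge\frac9{10}\|u\|_2$. For each $v\in Q$, the mean of $|v_\perp-w_\perp|^2$ over $w_\perp\in(0,1)^2$ is at least $1/6$. Therefore
\[
 \Bigl(\int_Q|v_\perp-w_\perp|^2u(w)^2\dd w\Bigr)^{1/2}
 \ge\frac{\|\bar u\|_2}{\sqrt6}-\sqrt2\,\|u-\bar u\|_2\ge\frac{\|u\|_2}5.
\]
For $z=v-w$ with $v,w\in Q$, we have $|z_\perp|\,|\partial_1u(v)|\le|z\times\nabla u(v)|+|\nabla_\perp u(v)|$. Multiplying by $u(w)$ and taking norms in $L^2(Q\times Q)$ gives
\[
 \tfrac15\|u\|_2\|\partial_1u\|_2\le D^{1/2}+\|u\|_2\|\nabla_\perp u\|_2\le D^{1/2}+\|u\|_2^2.
\]
By the fundamental theorem of calculus,
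\[
 \|\bar u\|_\infty^2\le\|\bar u\|_2^2+2\|\bar u\|_2\|\bar u'\|_2
 \le\|u\|_2^2+2\|u\|_2\|\partial_1u\|_2\le C\bigl(D^{1/2}+\|u\|_2^2\bigr).
\]
Thus $\|u\|_2^2\le2\|\bar u\|_2^2\le2\|u\|_1\|\bar u\|_\infty\le C\|u\|_1(D^{1/4}+\|u\|_2)$, and Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:nash}
Let $u$ be a compactly supported Lipschitz function on $\R^3$ with $0\le u\le\sqrt f$. Let $0<\ell\le1\le R$, and put $B_\ell(u)=\int\nabla u^\top A_\ell\nabla u\dd v$. Then
\[
 \|u\|_2^2\le C_H\Bigl(\ell^2R\,B_\ell(u)+\|u\|_1\bigl(\ell^{-3}B_\ell(u)\bigr)^{1/4}+\ell^{-3}\|u\|_1^2+R^{-2}\Bigr).
\]
\end{proposition}

\begin{proof}
The region $|v|\ge R$ contributes at most $3R^{-2}$ to $\|u\|_2^2$. For each $v_j\in\frac\ell2\mathbb Z^3$ with $|v_j|\le R+1$, take a cube $Q_j$ of side $\ell$ centered at $v_j$, with its first axis parallel to $v_j$ (arbitrary if $v_j=0$). Each $Q_j$ lies between the balls of radii $\ell/2$ and $\ell$ about $v_j$. So the cubes cover $\{|v|<R\}$ with bounded overlap.

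We bound $A_\ell$ from below on $Q_j$ in two ways. The first comes from Lemma~\ref{lem:elliptic} and \eqref{eq:freeze}, and the second from $f\ge u^2$:
\[
 \xi^\top A_\ell(v)\xi\ge\frac{c_H}R|\xi_\perp|^2,\qquad
 \xi^\top A_\ell(v)\xi\ge\frac c{\ell^3}\int_{Q_j}u(w)^2|(v-w)\times\xi|^2\dd w.
\]
Here $\xi_\perp$ refers to the axes of $Q_j$. When $Q_j$ is rescaled to the unit cube, the second bound gives $D\le C\ell^{-3}B_\ell(u)$. Lemma~\ref{lem:cube} and the first bound then yield
\[
 \int_{Q_j}u^2\le C_H\ell^2R\int_{Q_j}\nabla u^\top A_\ell\nabla u
 +C\Bigl(\bigl(\ell^{-3}B_\ell(u)\bigr)^{1/4}+\ell^{-3}\|u\|_1\Bigr)\int_{Q_j}u.
\]
Summing over $j$ proves the claim.
\end{proof}

\section{Extinction of the truncated entropy and proof of Theorem~\ref{thm:main}}\label{sec:extinction}

\subsection{Subtracting a Gaussian}

Assume the hypothesis of Proposition~\ref{prop:criterion}, and let $t\in[T-\delta,T]$. Since $\int\la v^2f=4$, we have $\|f\|_2^2\le4V$. Splitting the integral that defines $a$ at distance $1$ gives
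\[
 a\le\frac1{4\pi}+\frac{\|f\|_2}{\sqrt{4\pi}}\le V.
\]
For a constant $\Lambda>0$ to be chosen last, define
\[
 \lambda(t)=6\int_t^TV\in[0,1],\qquad
 \Gamma=\Lambda e^{-\lambda(t)\la v^2},\qquad h=f-\Gamma,\qquad k(t)=2-\lambda(t)\in[1,2].
\]
Then $\partial_t\Gamma=6V\la v^2\Gamma$ and $A:D^2\Gamma\le4\lambda^2a|v|^2\Gamma\le4V\la v^2\Gamma$. Hence $(\partial_t-A:D^2)\Gamma\ge2f\Gamma$, and
\begin{equation}\label{eq:subsolution}
 \partial_th-A:D^2h\le f^2-2f\Gamma\le h^2.
\end{equation}
We truncate $h$ at the level $k(t)$ by setting
\[
 g=(h-k)_+,\qquad u=\sqrt{k+g}-\sqrt k,\qquad
 \psi=(k+g)\log(1+g/k)-g,\qquad E(t)=\int\psi\dd v.
\]
The functions $g,u,\psi$ are nonnegative and vanish where $f\le1$, so they are supported in a fixed ball. The function $E$ is $C^1$, and
\begin{equation}\label{eq:u}
 u^2\le f,\qquad u\le g.
\end{equation}
No constant in the estimates below depends on $\Lambda$.

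\begin{lemma}\label{lem:entropy}
For every $\ell>0$,
\begin{equation}\label{eq:entropy}
 E'+\|g\|_1+4B_\ell(u)\le C\ell^{-3}\|g\|_1^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi$ is $C^{1,1}$ in $v$. By the chain rule, almost everywhere,
\[
 (\partial_t-A:D^2)\psi=\log(1+g/k)\,(\partial_t-A:D^2)h-4\nabla u^\top A\nabla u-\frac{k'}kg.
\]
Integrate in $v$, using \eqref{eq:subsolution} and $\int A:D^2\psi=-\int f\psi\le-\int h\psi$. We have $h^2\log(1+g/k)-h\psi=g^2+kg$ and $k'/k\ge3\ge k+1$. Therefore
\begin{equation}\label{eq:entropy-pre}
 E'+\|g\|_1+4\int\nabla u^\top A\nabla u\le\int g^2.
\end{equation}

It remains to bound $\int g^2$. Let $M=(K-K_\ell)(v-w)$, a nonnegative matrix that is symmetric under the exchange of $v$ and $w$. Integrate by parts in both variables. Since $\diver\diver K=-\delta_0$ and $|D^2K_\ell|\le C\ell^{-3}$,
\[
 \int g^2\le\iint\nabla g(v)^\top M\,\nabla g(w)\dd v\dd w+C\ell^{-3}\|g\|_1^2.
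\]
Now $\nabla g=2\sqrt{h_+}\,\nabla u$ and $h_+\le f$. By Cauchy--Schwarz for the form $M$,
\[
 \nabla g(v)^\top M\,\nabla g(w)\le2f(w)\,\nabla u(v)^\top M\,\nabla u(v)+2f(v)\,\nabla u(w)^\top M\,\nabla u(w).
\]
The double integral is thus at most $4\int\nabla u^\top(A-A_\ell)\nabla u$. Substituting into \eqref{eq:entropy-pre} gives \eqref{eq:entropy}.
\end{proof}

\subsection{Extinction and completion of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
\emph{Step 1.} Put $S=-E'$. Letting $\ell\to\infty$ in \eqref{eq:entropy} shows that $\|u\|_1\le\|g\|_1\le S$. In particular, $E$ is nonincreasing. Using \eqref{eq:entropy} again, we get $B_\ell(u)\le CS$ whenever $\ell^3\ge S$.

Suppose that $0<S\le1$. By \eqref{eq:u}, we may apply Proposition~\ref{prop:nash}. With $\ell=S^{7/25}$ and $R=S^{-13/25}$, we have $\ell^3\ge S$ and obtain
\begin{equation}\label{eq:superlinear}
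 \|u\|_2^2\le C_H\bigl(\ell^2RS+\ell^{-3/4}S^{5/4}+\ell^{-3}S^2+R^{-2}\bigr)\le C_HS^{26/25}.
\end{equation}
The final bound also holds when $S=0$, since then $u=0$.

\medskip\noindent
\emph{Step 2.} The closed set $\cT=\{t\in[T-\delta,T]:V(t)\le1/\delta\}$ has measure at least $\delta/2$, by Chebyshev's inequality. Let $\varepsilon=1/52$. For $y\ge1$ we have $y^2\log y^2-y^2+1\le C(y-1)^2y^{2\varepsilon}$. Taking $y^2=1+g/k$ and using \eqref{eq:u} gives
\[
 \psi\le Cu^2f^\varepsilon\le Cu^{2(1-\varepsilon)}f^{2\varepsilon}.
\]
By H\"older's inequality and $\|f\|_2^2\le4V$,
\begin{equation}\label{eq:E-u}
 E\le C\delta^{-1/52}\bigl(\|u\|_2^2\bigr)^{51/52}\qquad\text{on }\cT.
\end{equation}
Since $\frac{26}{25}\cdot\frac{51}{52}=\frac{51}{50}$, estimates \eqref{eq:superlinear} and \eqref{eq:E-u} provide a constant $c_*=c_*(H,\delta)\in(0,1]$ such that
\begin{equation}\label{eq:ode}
 -E'\ge\min\bigl(1,c_*E^{50/51}\bigr)\qquad\text{on }\cT.
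\end{equation}

\medskip\noindent
\emph{Step 3.} Let $t_0=\min\cT$, and take $\Lambda=\delta^{-1}L^2e^{L^2}$ with $L\ge1$. At time $t_0$ we have $f\le\delta^{-1}L^2\le\Gamma$ on $\{\la v\le L\}$, so $u(t_0)$ vanishes there. Hence
\[
 \|u(t_0)\|_2^2\le\int_{\{\la v>L\}}f(t_0)\dd v\le4L^{-2}.
\]
By \eqref{eq:E-u}, we can fix $L=L(H,\delta)$ so that $E(t_0)^{1/51}\le c_*\delta/102$. This number is less than $1$, because $V\ge1$ forces $\delta\le1/6$.

Suppose that $E(T)>0$. Then $0<E\le1$ on $[t_0,T]$. The function $E^{1/51}$ is $C^1$ and nonincreasing there, and by \eqref{eq:ode} its derivative is at most $-c_*/51$ on $\cT$. Therefore
\[
 E(T)^{1/51}\le E(t_0)^{1/51}-\frac{c_*}{51}\cdot\frac\delta2\le0,
\]
a contradiction. So $E(T)=0$, which means that $h(T)\le2$. Thus $f(T)\le\Lambda+2$ on $\R^3$, and $\Lambda$ depends only on $H$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
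We may assume $\tau\le1$. Since the entropy does not increase, \eqref{eq:normalization} remains valid when the initial time is moved forward. Restricting $f$ to $[t-\tau,t]$ and translating in time, we see that it suffices to bound $f(T)$ when $T=\tau$. For $\delta\le\tau/2$, Proposition~\ref{prop:V} and H\"older's inequality give
\[
 \int_{\tau-\delta}^\tau V\le\delta^{1/4}\Bigl(\int_{\tau/2}^\tau V^{4/3}\Bigr)^{3/4}\le C_H\delta^{1/4}\tau^{-3/4}.
\]
The right side is at most $1/6$ for $\delta=c_H\tau^3$ with $c_H$ small. Proposition~\ref{prop:criterion} then yields $\|f(\tau)\|_{L^\infty(\R^3)}\le C(H,\tau)$.
\end{proof}

\end{document}
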